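# Simplicial depth beyond the data: Tail laws and optimal extreme value estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The empirical simplicial depth is zero off the convex hull of the sample. Einmahl, Li and Liu (2015) repaired the same defect of the half-space depth with extreme value statistics, and asked whether this can be done for the simplicial depth. We answer their question in every dimension. First we determine the exact tail of the simplicial depth. For large classes of heavy- and light-tailed laws with a finite mean, it is a norm times an integral of the density along a single ray. Different laws hold when the tail index is at most one. We then show that the empirical simplicial depth can fail far inside the data hull, and that under multivariate regular variation alone no estimator can extrapolate. When the density varies regularly, we construct an estimator that is uniformly ratio consistent on the whole region obtained for the half-space depth. A variant covers normal tails. Finally, for smooth heavy-tailed densities we find the minimax rate of the relative error outside the data cloud. It has two phase transitions in the tail index, and it shows exactly how far extrapolation is possible.

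## 1. Introduction

A statistical depth ranks the points of $\mathbb R^d$ from central to outlying. Two notions underlie much of its nonparametric use: the half-space depth of Tukey (1975) and the simplicial depth of Liu (1990). Both are estimated by counting, and both counts are zero off the convex hull of the sample. Yet this is where they are needed by a control chart with a small false alarm rate, or by a classifier that meets an unusual observation.

Einmahl, Li and Liu (2015) solved this problem for the half-space depth by extrapolating the tails of univariate projections. In their final remarks they asked whether extreme value theory can also refine the simplicial depth and other count-based depths, for which no reduction to projections is available. That question is the subject of this paper.

Let $X_0,X_1,\ldots$ be i.i.d. vectors in $\mathbb R^d$, $d\ge2$, with law $P$ and density $f$. We observe $X_1,\ldots,X_n$. The simplicial depth and its empirical version are
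$$S(x)=\mathbb P\big(x\in\operatorname{conv}(X_0,\ldots,X_d)\big),\qquad S_n(x)=\binom n{d+1}^{-1}\sum_{1\le i_0<\cdots<i_d\le n}1\{x\in\operatorname{conv}(X_{i_0},\ldots,X_{i_d})\}.$$
The half-space depth $D(x)$ is the least probability of a closed half-space containing $x$. We write $|\cdot|$ for the Euclidean norm, $\Theta$ for the unit sphere and $d\theta$ for its surface measure.

The classical limit theorems for $S_n$ [Dümbgen (1992), Arcones and Giné (1993)] concern the difference $S_n-S$, and say little where $S$ is small. The tail of $D$ has been studied further by He and Einmahl (2017) and by Singha, Kratz and Vadlamani (2025). Other proposals reach beyond the hull by changing the depth: see the enlarged simplices of Francisci, Nieto-Reyes and Agostinelli (2019), the illumination of Nagy and Dvořák (2021) and the polar depth of Clémençon et al. (2026). Integral expressions for $S$ are available in the plane [Jewell and Romano (1982)] and for normal laws [Kabluchko and Zaporozhets (2020)]. To our knowledge, even the order of decay of $S$ for a general heavy-tailed density has been unknown.

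We show that if $f(x)$ decays like $|x|^{-\alpha-d}$, then
$$S(x)\asymp\begin{cases}|x|^{-d\alpha},&\alpha<1,\\ |x|^{-d}(\log|x|)^{d-1},&\alpha=1,\\ |x|^{-\alpha-d+1},&\alpha>1,\end{cases}$$
and we find the constants. By comparison, $D(x)\asymp|x|^{-\alpha}$ for every $\alpha$. When $\alpha<1$, a simplex covering a remote point typically has $d$ remote vertices. When $\alpha>1$, and for light tails, it has just one, which must lie in a thin cone behind $x$. Rays then take over the role that projections play for $D$.

The bivariate $t$-distribution with three degrees of freedom shows what this means for estimation. The data hull has radius of order $n^{1/3}$. Nevertheless, $S_n(x)/S(x)$ tends to zero as soon as $|x|/n^{1/4}\to\infty$, because the thin cone contains no observation. A refinement must therefore correct $S_n$ inside the hull as well as outside it.

Section 2 contains the tail laws, two negative results, the refined estimator and the minimax theorem. Section 3 draws consequences for process control and classification, and Section 4 discusses what remains open. The proofs make up Section 5.

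## 2. Methodology and main results

### 2.1. The tail of the simplicial depth

For heavy tails we assume that, for some $\alpha>0$ and some continuous positive function $q$ on $\Theta$,
$$f\text{ is bounded}\quad\text{and}\quad\lim_{t\to\infty}\sup_{\theta\in\Theta}\big|t^{\alpha+d}f(t\theta)-q(\theta)\big|=0.\tag{1}$$
This is regular variation of the density; compare Cai, Einmahl and de Haan (2011). It holds for multivariate $t$-distributions, and for the heavy-tailed elliptical and clover examples of Einmahl, Li and Liu (2015).

When $\mathbb E|X_1|<\infty$, define
$$N(x)=\mathbb E\big|\det(x,X_2-X_1,\ldots,X_d-X_1)\big|,\qquad J(x)=\int_0^\infty\sigma^{d-1}f\big((1+\sigma)x\big)\,d\sigma .$$
The function $N$ is a norm, and $J(x)$ involves only the outward ray from $x$. We say that the *ray formula* holds if
$$S(x)\sim\frac{d+1}{(d-1)!}\,N(x)J(x)\qquad\text{as }|x|\to\infty.\tag{2}$$

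**Theorem 1.** *Assume (1). The following statements hold as $t\to\infty$, uniformly in $\theta\in\Theta$.*

*(a) If $\alpha>1$, then (2) holds, and*
$$t^{\alpha+d-1}S(t\theta)\to\frac{(d+1)\Gamma(\alpha)}{\Gamma(\alpha+d)}\,N(\theta)q(\theta).$$

*(b) If $\alpha=1$, then*
$$\frac{t^dS(t\theta)}{(\log t)^{d-1}}\to\frac{d+1}{(d-1)!}\,q(\theta)\int_{\Theta^{d-1}}|\det(\theta,\theta_2,\ldots,\theta_d)|\prod_{j=2}^dq(\theta_j)\,d\theta_j .$$

*(c) If $\alpha<1$, then, with $c_1,\ldots,c_d$ defined by $\theta=\sum_jc_j\theta_j$,*
$$t^{d\alpha}S(t\theta)\to\frac{(d+1)\Gamma(\alpha)^d}{\Gamma(1+d\alpha)}\int_{\Theta^d}\prod_{j=1}^d1\{c_j>0\}\,c_j^{-\alpha}q(\theta_j)\,d\theta_j .$$

*Each limit is a finite, positive and continuous function of $\theta$.*

The ray formula is not tied to regular variation. The next theorem establishes it for convex measures in the sense of Borell (1975), without any smoothness assumption.

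**Theorem 2.** *Let $f=V^{-\beta}$, where $V:\mathbb R^d\to(0,\infty)$ is convex and $\beta>d+1$. If $\log V(x)=o(|x|^{\beta-d-1})$ as $|x|\to\infty$, then (2) holds.*

**Remark 1.** By taking $\beta$ large, Theorem 2 covers every positive log-concave density for which $-\log f$ grows at most polynomially. It also covers densities that are heavy-tailed in one direction and light-tailed in another, such as $c(1+|x_1|+e^{|x_2|})^{-5}$ in the plane.

**Remark 2.** For the standard bivariate normal law and the bivariate spherical Cauchy law we obtain, respectively,
$$S(x)\sim\frac{3e^{-|x|^2/2}}{\pi^{3/2}|x|^3}\qquad\text{and}\qquad S(x)\sim\frac{3\log|x|}{\pi^2|x|^2}.$$
Under (1) with $\alpha>1$, the outer contours of $S$ have radial function asymptotically proportional to $(Nq)^{1/(\alpha+d-1)}$. Unlike those of $D$, they need not bound convex sets.

### 2.2. Two obstructions

For the half-space depth, Einmahl, Li and Liu (2015) need only that $t^\alpha P(t\,\cdot)$ converges, away from the origin, to a measure that charges every half-space, and that all projections of $P$ are continuous. Part (b) below shows that these assumptions do not suffice for $S$.

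**Theorem 3.** *(a) Assume either (1) with $\alpha>1$, or the conditions of Theorem 2. If $|x_n|\to\infty$ and $nS(x_n)\to0$, then $S_n(x_n)/S(x_n)\stackrel p\to0$.*

*(b) Let $\alpha>0$, let $\delta_n>0$ satisfy $n\delta_n\to0$, and let $T_n(\cdot)$ be any sequence of estimators. There is a law $P$ with a smooth positive density, for which $t^\alpha P(t\,\cdot)$ converges away from the origin to a nonzero spherically symmetric measure, such that*
$$\limsup_{n\to\infty}\ \sup_{x:\,S(x)\ge\delta_n}\mathbb P\Big(\Big|\frac{T_n(x)}{S(x)}-1\Big|>\frac12\Big)\ge\frac12 .$$

Some local regularity of the tail, such as (1), is thus unavoidable.

### 2.3. The refined estimator

We estimate $f$ where there are enough data and continue the estimate by homogeneity. Let $k=k_n$ and $L=L_n$ be positive integers, and let $\hat\alpha$ be an estimator of $\alpha$, such that
$$k\to\infty,\quad k/n\to0,\quad L\to\infty,\quad L^d(\log k)/k\to0,\quad\sqrt k(\hat\alpha-\alpha)=O_p(1).\tag{3}$$
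Let $Y_{1:n}\le\cdots\le Y_{n:n}$ be the ordered norms $|X_i|$, and define the integer $j_n$ by $2^{j_n}\le Y_{n-k:n}<2^{j_n+1}$. Put $Q_0=[-1,1]^d$ and $Q_j=2^jQ_0\setminus2^{j-1}Q_0$ for $j\ge1$. Cut $Q_j$ into cubes of side $2^{j-1}/L$.

Fix an integer $m\ge0$. On each cube of $Q_0,\ldots,Q_{j_n}$, let $\hat f$ be the orthogonal projection density estimator onto the polynomials of degree at most $m$. For $m=0$ this is the histogram. Further out, set
$$\hat f(2^iy)=2^{-i(\hat\alpha+d)}\hat f(y),\qquad y\in Q_{j_n},\ i\ge1 .$$
With $\hat P(dy)=\hat f(y)\,dy$, the *refined simplicial depth* is
$$R_n(x)=\hat P^{d+1}\{(y_0,\ldots,y_d):x\in\operatorname{conv}(y_0,\ldots,y_d)\}.\tag{4}$$
Here and below, an estimator is set to zero if its definition breaks down. This has probability tending to zero.

**Theorem 4.** *Let $f$ be continuous and positive, and assume (1) and (3). If $n\delta_n\to0$ and $\log(n\delta_n)/\sqrt k\to0$, then*
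$$\sup_{x:\,\max(S(x),D(x))\ge\delta_n}\Big|\frac{R_n(x)}{S(x)}-1\Big|\stackrel p\to0 .\tag{5}$$
*Moreover, for every fixed $l$, with $A$ ranging over the Borel subsets of $(\mathbb R^d)^l$,*
$$\sup_{A:\,P^l(A)\ge\delta_n}\Big|\frac{\hat P^l(A)}{P^l(A)}-1\Big|\stackrel p\to0 .\tag{6}$$

**Remark 3.** The conditions on $\delta_n$ are those of Theorem 2 of Einmahl, Li and Liu (2015). The region in (5) contains theirs, and it contains the data hull with probability tending to one. Statement (6) settles the other half of their question. It gives ratio consistency for every depth that is the probability of an event involving $l$ observations, or an infimum of such probabilities.

For light tails we extrapolate along rays. Write $\psi=-\log f$ and $\psi_\theta(r)=\psi(r\theta)$. Assume that $\psi$ is convex and twice continuously differentiable on $\mathbb R^d$, and that for some $C$,
$$\psi_\theta(r)\le r^C,\qquad\psi_\theta(r)\psi_\theta''(r)\le C\psi_\theta'(r)^2\qquad\text{for all }r\ge C,\ \theta\in\Theta.\tag{7}$$
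Every nonsingular normal law qualifies. Let $\bar f$ be the histogram on cubes of side $k^{-1/(2d)}$, and put
$$r_j(\theta)=\inf\{r\ge0:\bar f(r\theta)\le e^{2-j}k/n\},\qquad j=1,2.$$
Define $\hat f(r\theta)=\bar f(r\theta)$ for $r<r_2(\theta)$, and
$$\hat f(r\theta)=\frac kn\exp\Big(-\frac{r-r_2(\theta)}{r_2(\theta)-r_1(\theta)}\Big)\qquad\text{for }r\ge r_2(\theta).$$
Then define $R_n$ by (4).

**Theorem 5.** *Let $\psi$ be as above. Suppose that $\log k/\log\log n\to\infty$, that $n\delta_n\to0$, and that $\log(k/(n\delta_n))=o(\sqrt{\log n})$. Then (6) holds. In particular,*
$$\sup_{x:\,S(x)\ge\delta_n}|R_n(x)/S(x)-1|\stackrel p\to0 .$$

### 2.4. Optimal rates

We return to heavy tails. Fix $\rho>0$, $s>d/2$ and $B>1$. Let $\mathcal F(\alpha)$ be the class of densities with the following properties.

- (F1) $B^{-1}\le(1+|y|)^{\alpha+d}f(y)\le B$ for all $y$.
- (F2) For some function $q$, $\big||y|^{\alpha+d}f(y)-q(y/|y|)\big|\le B|y|^{-\alpha\rho}$ when $|y|\ge1$.
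- (F3) The function $f$ on $\{|y|\le2\}$, and the functions $y\mapsto r^{\alpha+d}f(ry)$, $r\ge1$, on $\{1/2\le|y|\le2\}$, have Hölder norm of order $s$ at most $B$.

Thus $-\rho$ is the usual second-order parameter. Let $\mathcal F_n(\alpha)$ be the union of the classes $\mathcal F(\alpha')$ with $|\alpha'-\alpha|\le1/\log n$. Put
$$\omega=\frac\rho{2\rho+1},\qquad h_n=n^{-\omega/(s+\omega(d-1))},\qquad h=\max(h_n,1/|x|),$$
$$\kappa=(d-1)\big((1-\alpha)_+-\omega\big),\qquad\varepsilon_n(x)=n^{-\omega}\big(\log|x|+h^\kappa\big).$$

To attain the rate $\varepsilon_n(x)$ we add a linear correction to $R_n$, as is usual in the estimation of integral functionals [see Birgé and Massart (1995)]. The particular feature here is a threshold that depends on the angle to $x$.

Take $k=\lceil n^{2\omega}\rceil$, $L=\lceil k^{1/(4s)}\rceil$ and $m=\lceil s\rceil-1$. From the first $n'=\lfloor n/2\rfloor$ observations compute
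$$\hat\alpha=\frac{\log2}{\log(Y_{n'-k:n'}/Y_{n'-2k:n'})},$$
the estimators $\hat f$ and $R_n$ of Theorem 4, and the function
$$\hat I(y)=\hat P^d\{(y_1,\ldots,y_d):x\in\operatorname{conv}(y,y_1,\ldots,y_d)\}.$$
With $u=x/|x|$, let
$$\phi(\theta)=\max(h,|\theta-u|),\qquad\tau(\theta)=\big(n\phi(\theta)^{d-1}\big)^{(1-2\omega)/\hat\alpha},\qquad W(\theta)=\int_{\tau(\theta)}^\infty\hat I(r\theta)r^{-\hat\alpha-1}dr .$$
If $h_n>1/|x|$, replace $W$ on the cap $\{|\theta-u|\le h\}$ by its $L_2(d\theta)$-projection onto the polynomials of degree at most $m$ in the coordinates of $u^\perp$. Otherwise leave $W$ unchanged. Call the result $W^*$, and define
$$\zeta(r\theta)=\begin{cases}\hat I(r\theta),&r\le\tau(\theta),\\ \hat\alpha\,\tau(\theta)^{\hat\alpha}W^*(\theta),&r>\tau(\theta),\end{cases}\qquad R_n^*(x)=\frac{d+1}{n-n'}\sum_{i=n'+1}^n\zeta(X_i)-dR_n(x).$$
The construction does not use $\alpha$ or $B$.

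**Theorem 6.** *Fix $\alpha>0$.*

*(a) We have*
$$\lim_{K\to\infty}\limsup_{n\to\infty}\ \sup_{f\in\mathcal F_n(\alpha)}\ \sup_{n^{1/\alpha}\le|x|\le\exp(n^\omega)}\mathbb P_f\Big(\Big|\frac{R_n^*(x)}{S(x)}-1\Big|>K\varepsilon_n(x)\Big)=0 .$$

*(b) If $B$ is large enough, there is a $c>0$ such that, for all large $n$, all $|x|\ge n^{1/\alpha}$ and all estimators $T_n$,*
$$\sup_{f\in\mathcal F_n(\alpha)}\mathbb P_f\Big(\Big|\frac{T_n}{S(x)}-1\Big|\ge c\min(1,\varepsilon_n(x))\Big)\ge\frac14 .$$

**Remark 4.** The radius of the data cloud is of order $n^{1/\alpha}$. Beyond it, ratio consistency uniformly over $\mathcal F_n(\alpha)$ is possible if and only if $\log|x|=o(n^\omega)$.

**Remark 5.** Suppose that $|x|$ is a power of $n$ and at least $\max(n^{1/\alpha},1/h_n)$. Then the minimax relative error is of order
$$\begin{cases}n^{-\omega}\log n,&\alpha\le1-\omega,\\[2pt] n^{-\omega\{s+(d-1)(1-\alpha)\}/\{s+\omega(d-1)\}},&1-\omega<\alpha<1,\\[2pt] n^{-\omega s/\{s+\omega(d-1)\}},&\alpha\ge1 .\end{cases}$$
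For very heavy tails, then, the problem is as hard as estimating a univariate tail probability. For $\alpha\ge1$ it has the nonparametric character of estimating $q$ at a point.

## 3. Consequences for applications

### 3.1. Statistical process control

A depth-based control chart [Liu (1995)] signals when a new observation has low depth. Under (1) with $\alpha>1$, Theorem 1 shows that an in-control observation has $S\le1/n$ with probability of order $n^{-\alpha/(\alpha+d-1)}$. For $D$ the corresponding order is $1/n$. In view of Theorem 3(a), $S_n$ stops tracking $S$ at false alarm rates far above $1/n$. A chart based on $R_n$ can be calibrated even below $1/n$.

**Corollary 1.** *Let $f$ and $R_n$ be as in Theorem 4. Let $np_n=O(1)$ and $\log(np_n)/\sqrt k\to0$, and put $\hat c=\sup\{c:\hat P\{y:R_n(y)<c\}\le p_n\}$. Then the achieved false alarm rate satisfies*
$$P\{y:R_n(y)<\hat c\}/p_n\stackrel p\to1 .$$

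### 3.2. Classification

The $DD$-classifier of Li, Cuesta-Albertos and Liu (2012) compares the depths of a point in two populations. Suppose that their densities $f_1,f_2$ satisfy (1) with indices $\alpha_1,\alpha_2>1$. In obvious notation, Theorem 1(a) gives
$$\frac{f_1(x)}{f_2(x)}\sim\frac{\Gamma(\alpha_1+d)\Gamma(\alpha_2)}{\Gamma(\alpha_1)\Gamma(\alpha_2+d)}\cdot\frac{N_2(x)}{N_1(x)}\cdot\frac{S_1(x)}{S_2(x)}\qquad\text{as }|x|\to\infty .$$
The ratio of the simplicial depths is therefore asymptotically the likelihood ratio, up to an explicit function of the direction. The empirical depths lose this information outside both hulls. The refined depths retain it throughout the region where (5) holds for both samples.

## 4. Concluding remarks

The two geometric depths respond to different features of the tail. The half-space depth measures the mass of large sets. For $\alpha\ge1$ the simplicial depth behaves like a density. This explains both the stronger assumption it needs and the nonparametric rate at which it can be estimated.

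Several questions remain. The estimator $R_n^*$ uses $\rho$ and $s$, and we have not treated adaptation to them or the range $s\le d/2$. For light tails we prove consistency but no optimal rate. Laws with bounded support are not covered. All our results are asymptotic, and the finite-sample choice of the tuning constants has not been studied.

## 5. Proofs

We write $A\lesssim A'$ if $A\le CA'$ with $C$ independent of $x$ and $n$. In the lemmas, the constants stay bounded when $\alpha$ ranges over a compact subset of $(0,\infty)$. Let $B_K=\{|y|\le K\}$. For measures $\mu_j$, or their densities, put
$$\Lambda_x(\mu_0,\ldots,\mu_d)=(\mu_0\otimes\cdots\otimes\mu_d)\{(y_0,\ldots,y_d):x\in\operatorname{conv}(y_0,\ldots,y_d)\}.$$

Let $\Delta=|\det(x-y_1,\ldots,x-y_d)|$. By multilinearity,
$$\Delta\le\prod_j|y_j|+|x|\sum_j\prod_{i\ne j}|y_i| .\tag{8}$$
If $\Delta>0$, then $x\in\operatorname{conv}(y_0,\ldots,y_d)$ exactly when $y_0=x+\sum_jr_j(x-y_j)$ for some $r\in[0,\infty)^d$. The barycentric coordinates of $x$ are then $\lambda_0=(1+\sum_jr_j)^{-1}$ and $\lambda_j=r_j\lambda_0$, and
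$$dy_0=\Delta\,dr=\Delta\,\lambda_0^{-d-1}d\lambda_1\cdots d\lambda_d .\tag{9}$$

For $t\ge1$ define
$$M(t)=\int_0^t\min(1,r^{-\alpha})\,dr,\qquad\Phi_d(t)=t^{-\alpha}\Big(\frac{M(t)}t\Big)^{d-1},\qquad g_t(y)=\frac{\max(1,|y|/t)^{\alpha/2}}{(1+|y|)^{\alpha+d}} .$$
The extra factor in $g_t$ will absorb the error in $\hat\alpha$. The function $\Phi_d$ is decreasing, and $\Phi_d(2t)\asymp\Phi_d(t)$. Direct calculation gives $\int g_t\lesssim1$, $\int\min(|y|,t)g_t(y)\,dy\lesssim M(t)$, and
$$M(t)\ge t^{(1-\alpha)_+},\qquad M(vt)\le v^{(1-\alpha)_+}M(t)\quad\text{for }1/t\le v\le1 .\tag{10}$$

For $c\in(0,1]$, call a vertex $y_i$ of a simplex containing $x$ *$c$-leading* if
$$\lambda_i|y_i|\ge c\max\big(|x|,\max_j\lambda_j|y_j|\big).$$
A vertex that maximizes $\lambda_i|y_i|$ is always $1/(d+1)$-leading.

**Lemma 1.** *Let $d\ge1$ and $|x|=t\ge1$, and fix $y_1,\ldots,y_d$ with $\Delta>0$. The set of $y_0$ for which the simplex contains $x$ and $y_0$ is $c$-leading has $g_t$-measure at most*
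$$C_c\,t^{1-\alpha-d}\sum_{j=1}^d\prod_{1\le i\le d,\ i\ne j}\min(|y_i|,t).\tag{11}$$
*Consequently, $\Lambda_x(g_t,\ldots,g_t)\lesssim\Phi_d(t)$ for every $x$, with $t=\max(|x|,1)$.*

*Proof.* Put $z=\lambda_0|y_0|\ge ct$. Then $|y_0|\ge ct$, so
$$g_t(y_0)\lambda_0^{-d-1}\lesssim t^{-\alpha/2}z^{-\alpha/2-d}\lambda_0^{\alpha/2-1}.$$
On the part where $2^i\le z/(ct)<2^{i+1}$, we have $\lambda_j\le b_j:=2^{i+1}t/|y_j|$ for $j\ge1$. Moreover,
$$\int\lambda_0^{\alpha/2-1}\prod_j1\{\lambda_j\le b_j\}\,d\lambda\lesssim\prod_j\min(1,b_j).$$
Indeed, if all $b_j\le1/(2d)$, then $\lambda_0\ge1/2$. Otherwise, integrate first over a $\lambda_j$ with $b_j>1/(2d)$.

By (9), this part has measure $\lesssim2^{-i\alpha/2}t^{-\alpha-d}\Delta\prod_j\min(1,t/|y_j|)$. Summing over $i\ge0$ and using (8) gives (11). Integrating over $y_1,\ldots,y_d$ gives the last assertion, which is trivial for $|x|<1$. ∎

**Lemma 2.** *Suppose that $f(y)\gtrsim(1+|y|)^{-\alpha-d}$. Let $x=tu$ with $t\ge1$ and $u\in\Theta$. For $1/t\le h\le1$, put $E=\{r\theta:r\ge t,\ |\theta-u|\le h\}$. Then*
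$$\Lambda_x(f1_E,f,\ldots,f)\gtrsim t^{1-\alpha-d}M(ht)^{d-1}.$$
*Moreover, $S(x)\gtrsim\Phi_d(\max(|x|,1))$ for every $x$.*

*Proof.* Complete $u$ to an orthonormal basis $u,e_2,\ldots,e_d$, and fix a small $c_d\le1/8$. Restrict to $|y_1|\le c_d$ and to $y_j=y_1+v_j$, $j\ge2$, where $|v_j|\le ht/8$ and the direction of $v_j$ is within $c_d$ of $e_j$. Then $\Delta\gtrsim t\prod_j|v_j|$.

In (9), restrict to $1\le\sum_jr_j\le2$. Then $y_0\in E$ and $|y_0|\le4t$, so $f(y_0)\gtrsim t^{-\alpha-d}$. Each integral of $|v_j|f(y_1+v_j)$ is $\gtrsim M(ht)$. This proves the first claim. The second follows with $h=1$ when $|x|\ge1$, and is clear when $|x|<1$. ∎

For $|x|>K$, let $S^K(x)$ be the probability that the random simplex contains $x$ and has exactly one vertex outside $B_K$. Put
$$J(x,w)=\int_0^\infty\sigma^{d-1}f\big((1+\sigma)x-\sigma w\big)\,d\sigma .$$
In (9), write $\sigma=\sum_jr_j$ and $w=\sum_jr_jy_j/\sigma$. The weights $r_j/\sigma$ range over a simplex of measure $1/(d-1)!$. Hence the condition
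$$\sup_{|w|\le K}|J(x,w)/J(x)-1|\to0\qquad(|x|\to\infty)\tag{12}$$
implies
$$S^K(x)=(1+o(1))\frac{d+1}{(d-1)!}\,J(x)\,\mathbb E[\Delta;\,X_1,\ldots,X_d\in B_K],\tag{13}$$
where $\Delta$ is evaluated at $X_1,\ldots,X_d$. In this implication $K$ may depend on $x$.

Now $\Delta=|\det(x-X_1,X_2-X_1,\ldots,X_d-X_1)|$. If $\mathbb E|X_1|<\infty$, the expectation in (13) therefore differs from $N(x)$ by at most $\epsilon_K|x|+O(K^d)$, where $\epsilon_K\to0$ as $K\to\infty$. So the ray formula follows once we have (12) for every fixed $K$, together with
$$\lim_{K\to\infty}\limsup_{|x|\to\infty}\frac{S(x)-S^K(x)}{|x|J(x)}=0 .\tag{14}$$

**Proof of Theorem 1.** Let $x=t\theta$. By (1), we have $f\lesssim g_t$, condition (12) holds whenever $K=o(t)$, and
$$J(x)\sim\frac{(d-1)!\,\Gamma(\alpha)}{\Gamma(\alpha+d)}\,q(\theta)t^{-\alpha-d}.$$
A simplex counted by $S-S^K$ has at least two vertices outside $B_K$. Lemma 1 thus gives
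$$S(x)-S^K(x)\lesssim t^{1-\alpha-d}\,\mathbb E\Big[\sum_{j=1}^d\prod_{i\ne j}\min(|X_i|,t);\ \max_{1\le i\le d}|X_i|>K\Big].\tag{15}$$

(a) Here $\mathbb E|X_1|<\infty$, so (15) implies (14) by dominated convergence.

(b) Take $K=t/\log t$. We have $\mathbb P(|X_1|>K)\to0$ and $\mathbb E[\min(|X_1|,t);|X_1|>K]=O(\log\log t)$. So (15) is $o(t^{-d}(\log t)^{d-1})$, and it remains to evaluate (13).

Let $D_j$ be $\det(X_1,\ldots,X_d)$ with $X_j$ replaced by $\theta$. Then $\Delta$ differs from $t|\sum_jD_j|$ by at most $\prod_j|X_j|$. In the rest of this part, all expectations are restricted to $X_1,\ldots,X_d\in B_K$. The product then has expectation $O((\log t)^d)=o(t)$.

Let $H(\theta)$ be the integral in statement (b), and define the disjoint events
$$E_j=\{|X_j|\le\log t,\ |X_i|>\log t\text{ for all }i\ne j\}.$$
Polar coordinates and (1) give, for $i\ne j$,
$$\mathbb E|D_j|\sim\mathbb E[|D_j|;E_j]\sim H(\theta)(\log t)^{d-1},\qquad\mathbb E[|D_i|;E_j]=O\big((\log t)^{d-2}\log\log t\big).$$
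The triangle inequality, used globally for the upper bound and on each $E_j$ for the lower bound, yields $\mathbb E|\sum_jD_j|\sim dH(\theta)(\log t)^{d-1}$. Since $J(x)\sim q(\theta)t^{-1-d}/d$, statement (b) follows.

(c) Let $\theta_t\to\theta$ and $0<\epsilon<1/(d+1)$. We divide the simplices containing $t\theta_t$ into three groups.

The first group has at least two vertices in $B_{\epsilon t}$. These vertices are not $1/(d+1)$-leading, so every product in (11) contains one of them. For large $t$ the group has probability
$$\lesssim t^{1-\alpha-d}M(\epsilon t)M(t)^{d-2}\lesssim\epsilon^{1-\alpha}t^{-d\alpha}.$$

The second group has at least $d$ vertices outside $B_{\epsilon t}$ and none in $B_{\sqrt t}$. For fixed $\epsilon$, its probability is $O(t^{-d\alpha-\alpha/2})$.

The third group has $d$ vertices outside $B_{\epsilon t}$ and one in $B_{\sqrt t}$. Rescale by $t$. For almost all $(y_1,\ldots,y_d)$, the point $\theta$ is not on the boundary of $\operatorname{conv}(0,y_1,\ldots,y_d)$. By dominated convergence, $t^{d\alpha}$ times the probability of this group tends to
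$$(d+1)\int_{\min_j|y_j|>\epsilon}1\{\theta\in\operatorname{conv}(0,y_1,\ldots,y_d)\}\prod_jq(y_j/|y_j|)|y_j|^{-\alpha-d}dy_j .$$

Now let $\epsilon\downarrow0$. The limit is positive, and it is finite by Lemma 1. With $y_j=r_j\theta_j$, the indicator says that all $c_j\ge0$ and $\sum_jc_j/r_j\le1$. The substitution $v_j=c_j/r_j$ and Dirichlet's integral give the stated expression. Convergence along every $\theta_t\to\theta$ implies uniform convergence and continuity of the limit. ∎

**Proof of Theorem 2.** The sublevel sets of $V$ are convex and have finite volume. Hence $V(y)\gtrsim1+|y|$, and so $\mathbb E|X_1|<\infty$. We verify (12) and (14). Take $|x|$ so large that $V(x)\ge2\max(V(0),1)$. Then $v(\sigma)=V((1+\sigma)x)$ is increasing for $\sigma\ge0$.

*Step 1: an affine minorant.* In this proof, define $h$ by
$$\frac{V(x)}h=\inf_{\sigma>0}\frac{v(\sigma)-V(x)/2}\sigma .$$
The infimum is at least $v'(0+)\ge V(x)-V(0)$. Therefore $h\le2$, and $v(\sigma)\ge V(x)(1/2+\sigma/h)$ for all real $\sigma$. By the Hahn–Banach theorem there is a linear functional $\ell$ with $\ell(x)=1$ and
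$$V(y)\ge V(x)\Big(\frac12+\frac{\ell(y)-1}h\Big)\qquad\text{for all }y.\tag{16}$$
Choose $\sigma_1>0$ with $v(\sigma_1)\le V(x)(1/2+2\sigma_1/h)$. Since $v(\sigma_1)\ge V(x)$, we have $\sigma_1\ge h/4$. Convexity then gives $v\le3V(x)/2$ on $[0,h/4]$. Together with (16), this shows that
$$J(x)\asymp f(x)h^d .\tag{17}$$

Let $y^*$ be the point of $\{\ell=1\}$ nearest to the origin, and put $R=|y^*|=1/\|\ell\|$. By (16), $V(y^*)\ge V(x)/2$ and $V(2y^*)\ge1/h$. So $R\to\infty$, and (17) and the growth condition give
$$\log(1/J(x))=o(R^{\beta-d-1}).\tag{18}$$

*Step 2: proof of (12).* Choose $\eta=\eta(x)\to0$ such that $V\le V(x)$ on $B_{K/\eta}$. Let $|w|\le K$ and $y=(1+\sigma)x-\sigma w$. As $x$ lies between $w$ and $y$, we have $V(y)\ge V(x)$. For $\sigma\le\eta^{-1/2}$, consider the convex combinations
$$\frac{1+\sigma}{1+\eta\sigma}\,x=\frac{y+\eta\sigma(w/\eta)}{1+\eta\sigma},\qquad y=(1-\eta\sigma)\frac{1+\sigma}{1-\eta\sigma}\,x+\eta\sigma(-w/\eta).$$
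They show that
$$V\Big(\frac{1+\sigma}{1+\eta\sigma}x\Big)\le V(y)\le V\Big(\frac{1+\sigma}{1-\eta\sigma}x\Big).$$
Hence $v((1-\epsilon)\sigma)\le V(y)\le v((1+\epsilon)\sigma)$, where $\epsilon=O(\sqrt\eta)$ does not depend on $\sigma$ or $w$.

For $\sigma>\eta^{-1/2}$, use (16) and $\ell(y)-1=\sigma(1-\ell(w))\ge\sigma/2$. This range contributes $\lesssim f(x)h^\beta\eta^{(\beta-d)/2}=o(J(x))$ to $J(x,w)$, also for $w=0$. Rescaling $\sigma$ by $1\pm\epsilon$ now proves (12).

*Step 3: proof of (14).* The image of the measure $(1+|y|)f(y)\,dy$ under $\ell$ has density $\lesssim R^{d+1-\beta}$ on $[1/2,3/2]$. This follows by integrating $(1+|y|)^{1-\beta}$ over hyperplanes. In particular, the probability that some vertex satisfies $|1-\ell(X_i)|\le J(x)$ is $O(J(x))$, which is negligible in (14).

For the other simplices, label the vertices so that $y_0$ maximizes $\lambda_i(\ell(y_i)-1)$. These $d+1$ numbers sum to zero. With $b_j=1-\ell(y_j)$, it follows that $r_j|b_j|\le d(\ell(y_0)-1)$ for all $j\ge1$. By (16),
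$$f(y_0)\lesssim f(x)\Big(1+\sum_jr_j|b_j|/h\Big)^{-\beta}.$$
By (8), (9) and (17), the integral over $y_0$ is therefore $\lesssim|x|J(x)\prod_{j\ge1}G(y_j)$, where
$$G(y)=\frac{1+|y|}{|1-\ell(y)|}\,1\{|1-\ell(y)|>J(x)\}.$$
Splitting according to whether $|1-\ell|\ge1/2$, we find, for every $K\ge0$,
$$\mathbb E[G(X_1);|X_1|>K]\le2\,\mathbb E[1+|X_1|;|X_1|>K]+CR^{d+1-\beta}\log(1/J(x)).$$
The last term tends to zero by (18). In a simplex counted by $S-S^K$, at least one of $y_1,\ldots,y_d$ lies outside $B_K$. This proves (14). ∎

**Proof of Theorem 3.** (a) In both settings we have established (12) and (14). Let $S_n^K$ be the part of $S_n$ that comes from simplices with exactly one vertex outside $B_K$. If $|x|\ge2K$ and $S_n^K(x)>0$, then some observation lies in the cone
$$\{(1+\sigma)x-\sigma w:\ \sigma\ge0,\ w\perp x,\ |w|\le2K\}.$$
The probability of this cone is $|x|\int_{w\perp x,\,|w|\le2K}J(x,w)\,dw$, which is at most $C_KS(x)$ by (12) and (2). Hence $S_n^K(x_n)=0$ with probability tending to one. Also $\mathbb E(S_n-S_n^K)=S-S^K$. Markov's inequality and (14) complete the argument.

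(b) Let $f_0$ be a smooth, positive, spherically symmetric density that equals $c_0|y|^{-\alpha-d}$ for $|y|\ge1$. Its depth $S_0$ is continuous and positive, and $S_0(x)=o(|x|^{-\alpha})$ by Theorem 1.

We choose integers $n_j$, points $x_j$ and masses $\mu_j$ recursively. Each time, $\varphi_j$ denotes a smooth density supported in the unit ball around $2x_j$. Given the earlier choices, take $C_j$ with $f_0+\sum_{i<j}\mu_i\varphi_i\le C_jf_0$. For a large $n_j$, choose $x_j$ with $S_0(x_j)=2^{d+1}\delta_{n_j}$, and put $\mu_j=KC_j^{d+1}\delta_{n_j}$. The constant $K$ is fixed below. By taking $n_j$ large enough, we can ensure that $|x_j|\ge j$ and
$$n_j\mu_j\le1/j,\qquad\mu_j|x_j|^\alpha\le2^{-j},\qquad\mu_j\le2^{-j-1}\min(1,\delta_{n_1},\ldots,\delta_{n_{j-1}}).$$
For $\xi\in\{0,1\}^{\mathbb N}$ define
$$f_\xi=\Big(1-\sum_j\xi_j\mu_j\Big)f_0+\sum_j\xi_j\mu_j\varphi_j .$$
The added mass outside $B_t$ is $o(t^{-\alpha})$, so every $f_\xi$ has the required tail. Since $f_\xi\ge f_0/2$, its depth satisfies $S_\xi(x_j)\ge\delta_{n_j}$.

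If $\xi_j=0$, then $S_\xi(x_j)\le((2C_j)^{d+1}+d+1)\delta_{n_j}$. If $\xi_j=1$ and $j$ is large, then $S_\xi(x_j)\ge c\mu_j$, where $c$ depends only on $f_0$. To see this, draw one vertex from $\varphi_j$. Place the others within distance one of the $d$ vertices of a fixed large regular simplex centered at the origin in $x_j^\perp$. We can therefore fix $K$ so that switching $\xi_j$ from 0 to 1 multiplies $S_\xi(x_j)$ by at least 4.

This switch changes the law of $n_j$ observations by at most $1/j$ in total variation. No number is within relative error $1/2$ of both depths. So if the $\xi_j$ are independent fair coin tosses, the average over $\xi$ of
$$\mathbb P_\xi\big(|T_{n_j}(x_j)/S_\xi(x_j)-1|>1/2\big)$$
is at least $(1-1/j)/2$. By the reverse Fatou lemma, the upper limit of these probabilities is at least $1/2$ for some $\xi$. ∎

The next lemma serves both Theorem 4 and Theorem 6.

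**Lemma 3.** *Under the conditions of Theorem 4 there are $\eta_n\to0$ such that the following holds with probability tending to one. Put*
$$\eta_n(t)=\eta_n+|\hat\alpha-\alpha|\big(2+\log_+(t/2^{j_n})\big).$$
*For every $K$, and all $t\ge1$ with $\eta_n(t)\le K$, we have $\hat f>0$ and*
$$|\hat f-f|\le C_K\,\eta_n(t)\,g_t .\tag{19}$$
*With the choices of Section 2.4 this holds uniformly over $\mathcal F_n(\alpha)$, with the true index in place of $\alpha$. In that case $\eta_n\lesssim n^{-\omega/2}$, and the error of $\hat\alpha$ is $O_p(n^{-\omega})$.*

*Proof.* We have $f(y)\asymp(1+|y|)^{-\alpha-d}$. So, with probability tending to one, $j^*-C\le j_n\le j^*$ for a deterministic $j^*$ with $2^{j^*}\asymp(n/k)^{1/\alpha}$.

Each shell $Q_j$ with $j\le j^*$ has $O(L^d)$ cubes, and each of them has expected count $\gtrsim2^{\alpha(j^*-j)}k/L^d$. Apply Bernstein's inequality to the finitely many coefficients of $\hat f$ on such a cube. The relative stochastic error exceeds $C_1\sqrt{L^d(\log k)/k}$ with probability at most
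$$C\exp\big(-cC_1^2\,2^{\alpha(j^*-j)}\log k\big).$$
For large $C_1$, the sum of these bounds over all cubes tends to zero.

The rescaled densities on the shells are equicontinuous by (1), so the relative bias is uniformly $o(1)$. Also $2^{i(\alpha+d)}f(2^iy)/f(y)=1+o(1)$, uniformly in $y\in Q_{j_n}$ and $i\ge1$. Collecting these errors in $\eta_n$, we get
$$|\log(\hat f/f)(y)|\le\eta_n(t)+|\hat\alpha-\alpha|\log_+(|y|/t)\qquad\text{for all }y .$$
Since $|\hat\alpha-\alpha|\le\min(\eta_n(t),\alpha/4)$ with probability tending to one, the inequality $|e^z-1|\le|z|e^{|z|}$ yields (19).

In the setting of Section 2.4, the three errors just considered are $O(\sqrt{L^d(\log k)/k})$, $O(L^{-s})$ and $O((k/n)^\rho)$. Because $s>d/2$, all are $O(k^{-1/4})=O(n^{-\omega/2})$.

Finally, by (F1) and (F2), $\mathbb P(|X_1|>r)=c_fr^{-\alpha}(1+O(r^{-\alpha\rho}))$ with $c_f\asymp1$. At $r=Y_{n'-ik:n'}$, $i=1,2$, this function is a uniform order statistic, equal to $(ik/n')(1+O_p(k^{-1/2}))$. Hence $\hat\alpha-\alpha=O_p(k^{-1/2}+(k/n)^\rho)=O_p(n^{-\omega})$. ∎

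**Proof of Theorem 4.** Both $S(x)$ and $D(x)$ are at most $(d+1)\mathbb P(|X_1|\ge|x|)$. So the region in (5) lies in a ball of radius $t_n=C\delta_n^{-1/\alpha}$. By (3) and the condition on $\delta_n$, we have $\eta_n(t_n)\stackrel p\to0$. For $t=\max(|x|,1)\le t_n$, multilinearity, (19) and Lemmas 1 and 2 give
$$|R_n(x)-S(x)|\lesssim\eta_n(t)\Lambda_x(g_t,\ldots,g_t)\lesssim\eta_n(t_n)S(x).$$
This proves (5).

On $B_{t_n}$ we have $g_{t_n}\lesssim f$, and outside it $g_{t_n}$ has mass $O(\delta_n)$. So, for all $A$,
$$|\hat P^l(A)-P^l(A)|\lesssim\eta_n(t_n)\big(P^l(A)+\delta_n\big),$$
which proves (6). ∎

**Proof of Theorem 5.** Put $\lambda=\log(n/k)$, $z=2\log(k/(n\delta_n))$ and $\eta=k^{-1/(3d)}$. Note that $\eta$ tends to zero faster than any power of $1/\log n$. The function $\psi$ grows at least linearly, so the convex set $E=\{\psi\le\lambda+z\}$ has radius $O(\log n)$. By convexity and (7), $|\nabla\psi|$ is bounded by a power of $\log n$ within distance one of $E$.

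Consider the cubes that meet $\{\psi\le\lambda+1\}$. There are at most $k$ of them. On each, $\psi$ oscillates by at most $\eta$, and the expected count is $\gtrsim\sqrt k$. By Bernstein's inequality, with probability tending to one, $|\log(\bar f/f)|\le3\eta$ on all these cubes. On that event,
$$\psi_\theta(r_j(\theta))=\lambda-2+j+O(\eta),\qquad j=1,2,$$
uniformly in $\theta$.

By (7), $0\le(\log\psi_\theta')'\le C(\log\psi_\theta)'$ beyond $r_1$. So $\psi_\theta'$ varies by a factor $1+O(z/\log n)$ between $r_1$ and the boundary of $E$. For $r\ge r_2$ and $r\theta\in E$, this gives
$$\frac{r-r_2}{r_2-r_1}=\big(\psi_\theta(r)-\psi_\theta(r_2)\big)\big(1+O(\eta+z/\log n)\big).$$
Therefore $\sup_E|\log(\hat f/f)|\lesssim z\eta+z^2/\log n\to0$.

Outside $E$, both $f$ and $\hat f$ decay along every ray at an exponential rate bounded away from zero. Their masses there are $\lesssim(\log n)^de^{-\lambda-z}=o(\delta_n)$. This proves (6). ∎

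For Theorem 6 we need to know how much a single vertex influences $S(x)$. Put $a=(d-1)(1-\alpha)_+$, so that $\kappa=a-\omega(d-1)$.

**Lemma 4.** *Let $x=tu$ with $t\ge2$ and $u\in\Theta$, and write $\Phi=\Phi_d(t)$. With $\delta_y$ the point mass at $y$, put*
$$I(y)=\Lambda_x(\delta_y,g_t,\ldots,g_t),\qquad\overline W(\theta)=\int_1^\infty I(r\theta)g_t(r\theta)r^{d-1}dr .$$
*Then:*

*(i) $I(y)\lesssim\Phi\,(1+|y|)^\alpha$ for $|y|\le t/2$;*

*(ii) $\overline W(\theta)\lesssim\Phi\,\max(1/t,|\theta-u|)^{a+1-d}$;*

*(iii) $\int_{|\theta-u|\le h}\overline W(\theta)\,d\theta\lesssim\Phi\,h^a$ for $1/t\le h\le2$.*

*Proof.* Suppose first that $|y|\le t/2$ or $\langle y,x\rangle\le0$. Then $|x-\lambda y|\ge\max(t/2,\lambda|y|)$ for $\lambda\in[0,1]$. So in any simplex with vertex $y$ that contains $x$, one of the other vertices is $1/(2d)$-leading. By Lemma 1,
$$I(y)\lesssim\Phi\,\big(1+\min(|y|,t)/M(t)\big).\tag{20}$$
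Together with (10), this proves (i).

Put $v=\min(1,\max(1/t,|\theta-u|))$. We claim that
$$I(r\theta)\lesssim\Phi_{d-1}(vt)\qquad\text{for }r>t/2 .\tag{21}$$
For $\langle\theta,u\rangle\le0$ this is (20), and for $r\theta=x$ it is trivial. In the remaining cases, the line through $x$ and $r\theta$ must meet the convex hull of the other $d$ vertices. Project orthogonally along this line. The image $x'$ of $x$ then lies in the hull of $d$ points of $\mathbb R^{d-1}$, and
$$t\ge|x'|=\frac{tr\sin\angle(\theta,u)}{|x-r\theta|}\gtrsim t|\theta-u| .$$
The projection of $g_t$ is bounded by a constant times the $(d-1)$-dimensional version of $g_t$, and hence of $g_{t'}$, where $t'=\max(1,|x'|)\le t$. Lemma 1 in dimension $d-1$ now gives (21).

Integrating (20) and (21) over $r$, we obtain
$$\frac{\overline W(\theta)}\Phi\lesssim1+v^{1-d}\,\frac{(vt)^{1-\alpha}M(vt)^{d-2}}{M(t)^{d-1}} .$$
By (10), the last fraction is at most $v^a$. This gives (ii). For $h\le1$, the integral of the right-hand side over the cap is
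$$\lesssim h^{d-1}+\frac{1+\int_1^{ht}r^{-\alpha}M(r)^{d-2}dr}{M(t)^{d-1}}\lesssim h^{d-1}+\Big(\frac{M(ht)}{M(t)}\Big)^{d-1}\lesssim h^a .$$
For $1<h\le2$, use (ii) on the rest of the cap. ∎

**Proof of Theorem 6(a).** Changing $\alpha$ by $1/\log n$ changes $n^{1/\alpha}$, and $v^\kappa$ for $h\le v\le2$, only by bounded factors. We may therefore write $\alpha$ for the true index. We shall use the bound
$$\int_\Theta\phi(\theta)^{j\kappa+1-d}d\theta\lesssim h^{j\kappa}+\log n,\qquad j=1,2 .\tag{22}$$

Let $t=|x|$ and $\Phi=\Phi_d(t)\asymp S(x)$. Note that $\log n\lesssim\log t\le n^\omega$. Condition on the first $n'$ observations, and work on the event where Lemma 3 applies and $|\hat\alpha-\alpha|\le K_0n^{-\omega}$. For large $K_0$ and $n$, this event has probability close to one, uniformly in $f$. Constants may now depend on $K_0$.

On this event, $\eta_n(t)\lesssim n^{-\omega/2}+n^{-\omega}\log t\lesssim1$. So $0<\hat f\lesssim g_t$ and $\hat I\lesssim I$. Expanding $\Lambda_x(f,\ldots,f)$ around $\hat f$, and using (19) and Lemma 1, gives
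$$S(x)=(d+1)\int\hat If-dR_n(x)+O(\eta_n(t)^2\Phi).$$
The remainder is $O(\Phi n^{-\omega}\log t)$. By Chebyshev's inequality it now suffices to prove
$$\Big|\int(\zeta-\hat I)f\Big|\lesssim\Phi\,\varepsilon_n(x)\qquad\text{and}\qquad\frac1n\int\zeta^2f\lesssim\Phi^2\varepsilon_n(x)^2 .\tag{23}$$

For large $n$ we have $1\le\tau\le t/2$. Since $(1-2\omega)\rho=\omega$, we also have
$$\tau^\alpha\asymp(n\phi^{d-1})^{1-2\omega},\qquad\tau^{-\alpha\rho}\asymp(n\phi^{d-1})^{-\omega}.$$
Moreover, $r^{-\hat\alpha-1}\lesssim g_t(r\theta)r^{d-1}$ for $r\ge1$, so $0\le W\lesssim\overline W$. By scaling, the kernel of the projection on the cap is $O(h^{1-d})$. Lemma 4(ii) and (iii) therefore give, whether or not the projection is applied,
$$|W^*|\lesssim\Phi\,\phi^{a+1-d},\qquad\int_\Theta(\overline W+|W^*|)\,d\theta\lesssim\Phi .\tag{24}$$

*Bias.* Put $b(\theta)=(n\phi(\theta)^{d-1})^{-\omega}+n^{-\omega}\log t$. By (F2), for $r\ge\tau(\theta)$,
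$$\big|f(r\theta)r^{d-1}-q(\theta)r^{-\hat\alpha-1}\big|\lesssim b(\theta)g_t(r\theta)r^{d-1},$$
and
$$\hat\alpha\tau^{\hat\alpha}\int_\tau^\infty f(r\theta)r^{d-1}dr=q(\theta)+O(b(\theta)).$$
Hence
$$\int(\zeta-\hat I)f=\int_\Theta(W^*-W)q\,d\theta+O\Big(\int_\Theta(\overline W+|W^*|)\,b\,d\theta\Big).$$
The function $b$ is constant on the cap. By Lemma 4, (22) and (24), the last term is thus $O(\Phi\varepsilon_n(x))$.

The first term on the right vanishes unless the projection is applied, in which case $h=h_n$. Then $W^*-W$ is supported on the cap and orthogonal there to the polynomials of degree at most $m$. By (F2) and (F3), $q$ has bounded Hölder norm of order $s$, so on the cap it is within $O(h^s)$ of such a polynomial. The first term is therefore $O(\Phi h_n^{s+a})=O(\Phi n^{-\omega}h_n^\kappa)$.

*Variance.* By Lemma 4(i), the region $r\le\tau(\theta)$ contributes $\lesssim\Phi^2\max_\theta\tau(\theta)^\alpha\lesssim\Phi^2n^{1-2\omega}$ to $\int\zeta^2f$. By (22) and (24), the rest contributes
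$$\lesssim\int_\Theta\tau^\alpha(W^*)^2d\theta\lesssim\Phi^2n^{1-2\omega}\int_\Theta\phi^{2\kappa+1-d}d\theta\lesssim\Phi^2n^{1-2\omega}(h^{2\kappa}+\log n).$$
This proves (23). ∎

**Proof of Theorem 6(b).** Let $f_0$ be the density used for Theorem 3(b). Take $B$ so large that $f_0$ satisfies (F1)–(F3) with $B/2$. Let $\chi$ be smooth and nondecreasing, equal to 0 on $[0,1]$ and to 1 on $[2,\infty)$. Write $x=tu$ with $u\in\Theta$.

For each of the two terms of $\varepsilon_n(x)$ we construct an alternative in $\mathcal F_n(\alpha)$ whose $\chi^2$-divergence from $f_0$ is $O(c_1^2/n)$. For a small constant $c_1$, the laws of the two samples are then within $1/2$ in total variation. If the two depths at $x$ have relative difference at least $\epsilon\le1$, no number is within relative error $\epsilon/4$ of both. Any estimator then errs by at least $\epsilon/4$, with probability at least $1/4$, under one of the two densities.

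*The tail index.* This alternative is of the type used by Hall and Welsh (1984). Put $\epsilon_1=c_1n^{-\omega}$ and $\tau_1=n^{(1-2\omega)/\alpha}$, and define
$$f_1(y)=Z_1^{-1}f_0(y)\exp\big(-\epsilon_1\chi(|y|/\tau_1)\log(|y|/\tau_1)\big),$$
where $Z_1=1+O(\epsilon_1\tau_1^{-\alpha})$ is the normalizing constant. This density has index $\alpha+\epsilon_1$ and $q=c_0\tau_1^{\epsilon_1}/Z_1$. Note that $\tau_1^{\epsilon_1}\to1$.

The left-hand side of (F2) vanishes for $|y|\ge2\tau_1$. For $1\le|y|\le2\tau_1$ it is
$$\lesssim\epsilon_1\big(1+|\log(|y|/\tau_1)|\big)\lesssim\epsilon_1(\tau_1/|y|)^{\alpha\rho}=c_1|y|^{-\alpha\rho}\lesssim c_1|y|^{-(\alpha+\epsilon_1)\rho}.$$
The bounds in (F1) and (F3) change only by factors $1+o(1)$. So $f_1\in\mathcal F_n(\alpha)$. Its divergence from $f_0$ is $\lesssim\epsilon_1^2\tau_1^{-\alpha}=c_1^2/n$.

Every simplex containing $x$ has a vertex of norm at least $t\ge2\tau_1$. Since $\tau_1\le t^{1-2\omega}$, the depth $S_1$ of $f_1$ satisfies
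$$\frac{S_1(x)}{S_0(x)}\le Z_1^{-d-1}(t/\tau_1)^{-\epsilon_1}\le1-c\min(1,n^{-\omega}\log t).$$

*The angular density.* Put $\epsilon_2=c_1(nh^{d-1})^{-\omega}$ and $\tau_2=(nh^{d-1})^{(1-2\omega)/\alpha}$, and define
$$f_2(r\theta)=Z_2^{-1}f_0(r\theta)\Big(1+\epsilon_2\,\chi(r/\tau_2)\big(1-\chi(|\theta-u|/h)\big)\Big),$$
where $Z_2=1+O(\epsilon_2h^{d-1}\tau_2^{-\alpha})$. Since $h\ge h_n$, we have $\epsilon_2\le c_1h^s$, which gives (F1) and (F3) for small $c_1$. The identity $\epsilon_2=c_1\tau_2^{-\alpha\rho}$ gives (F2). The divergence from $f_0$ is $\lesssim\epsilon_2^2h^{d-1}\tau_2^{-\alpha}=c_1^2/n$.

Because $t\ge2\tau_2$, Lemmas 1 and 2 show that the depth $S_2$ of $f_2$ satisfies
$$\frac{S_2(x)}{S_0(x)}\ge Z_2^{-d-1}\Big(1+c\,\epsilon_2\big(M(ht)/M(t)\big)^{d-1}\Big).$$
For $\alpha\ne1$ we have $M(r)\asymp r^{(1-\alpha)_+}$ when $r\ge1$. For $\alpha=1$ we have $M(ht)\asymp M(t)$, because $t\ge n$ and $h\ge n^{-\gamma}$ for some $\gamma<1$. In all cases, $(M(ht)/M(t))^{d-1}\gtrsim h^a$. Since $Z_2-1=o(\epsilon_2h^a)$, we conclude that
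$$S_2(x)/S_0(x)-1\gtrsim\epsilon_2h^a=c_1n^{-\omega}h^\kappa .$$
Using the alternative with the larger separation completes the proof. ∎

**Proof of Corollary 1.** By Theorem 1, $S(t\theta)$ is uniformly asymptotic to a positive continuous function of $\theta$ times a regularly varying function of $t$ with negative index. Together with (1), this shows that $G(c)=P\{y:S(y)<c\}$ is regularly varying at zero, with some index $\gamma>0$. Choose $c_n$ with $G(c_n)\sim p_n$.

Apply the proof of Theorem 4 with $\delta_n=p_n/k$. On the ball $B_{t_n}$, both $R_n/S$ and $\hat f/f$ tend to one uniformly, in probability. The complement of this ball has mass $o_p(p_n)$ under both $P$ and $\hat P$. So, for each $v>0$, the masses of $\{R_n<vc_n\}$ under $P$ and under $\hat P$ are both $(v^\gamma+o_p(1))p_n$. By monotonicity, $\hat c/c_n\stackrel p\to1$, and the claim follows. ∎
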